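\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SOE}{\mathrm{SOE}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ov}{\overline}

\begin{document}
\title[Strong orbit equivalence and minimal factors]{Strong orbit equivalence of Cantor minimal systems and their minimal factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The continuous eigenvalues of a Cantor minimal system embed in its dimension group with torsion-free quotient. We extend this restriction from the maximal equicontinuous factor to every factor with no intermediate cyclic cover, find a further restriction coming from torsion in second cohomology, and prove that the resulting list is complete. Thus, for every minimal homeomorphism of an infinite compact metric space, we determine the strong orbit equivalence classes containing an almost one to one Cantor extension of it, together with the induced maps on cohomology and on invariant measures. The measurable dynamics of the extension can be prescribed at the same time. As consequences, we describe the maximal distal factors, and the pairs formed by a continuous spectrum and an ergodic system, that occur in a given class.
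\end{abstract}

\maketitle

\section{Introduction}

By Dye's theorem \cite{Dye}, the orbits of a non-atomic ergodic transformation carry no information about its factors. The topological theory is more rigid. Giordano, Putnam and Skau \cite{GPS} classified Cantor minimal systems $(X,T)$ up to strong orbit equivalence by the pointed dimension group $K^0(X,T)$, and this group limits the factors that $(X,T)$ can have. We write $\SOE(G,u)$ for the class of systems with pointed dimension group $(G,u)$.

\medskip
The case most studied is that of the maximal equicontinuous factor, or equivalently of the additive group $E(X,T)\subset\R$ of continuous eigenvalues. After work of Itz\'a-Ortiz \cite{IO} and of Cortez, Durand and Petite \cite{CDP}, Giordano, Handelman and Hosseini constructed an embedding
$$\Theta:E(X,T)\longrightarrow K^0(X,T)$$
such that every trace takes the value $\theta$ at $\Theta(\theta)$, and proved that its cokernel is torsion-free \cite[Corollary 2.6, Theorem 2.10]{GHH}. A counterpart for tiling spaces, in terms of \v Cech cohomology, is in \cite{BKS}. For a factor $(Y,S)$ which is itself a Cantor system, $K^0(Y,S)$ embeds in $K^0(X,T)$ \cite{GW}, and Glasner and Host \cite{GH} traced the torsion of the cokernel to intermediate abelian group extensions.

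\medskip
Converses are known under additional hypotheses. For a Cantor minimal system $(Y,S)$, a unital order embedding $K^0(Y,S)\to G$ with torsion-free cokernel comes from an almost one to one extension if its range is order dense \cite{GPS2}, or if $(Y,S)$ is uniquely ergodic \cite{Su}. The latter theorem, due to Sugisaki, is used in \cite{CDP} to realize certain groups of eigenvalues.

\medskip
Here we let $(Y,S)$ be any infinite minimal system, of any dimension and with any simplex of invariant measures. Let $H^i(Y,S)$ be the \v Cech cohomology of its suspension. The group $H^1(Y,S)$ is $E(Y,S)$ for a Kronecker system and $K^0(Y,S)$ for a Cantor system. Our main result, Theorem \ref{main}, says that $\SOE(G,u)$ contains an almost one to one extension of $(Y,S)$ if and only if there are
\begin{itemize}
\item a continuous affine map from the traces of $G$ to the invariant measures of $(Y,S)$, taking the pure traces onto the ergodic measures, and
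\item a compatible unital embedding $H^1(Y,S)\to G$ whose cokernel $Q$ is torsion-free and satisfies, for every prime $p$,
$$\dim_{\Z/p}Q/pQ\ \geq\ \dim_{\Z/p}\{a\in H^2(Y,S):pa=0\}.$$
\end{itemize}
Every such pair of maps is induced by an extension. The same conditions are necessary whenever the factor map has no intermediate cyclic cover, in particular for the maximal equicontinuous and maximal distal factors. The theorem of \cite{GHH} is the necessity for Kronecker systems. The inequality is vacuous for Kronecker and Cantor systems, but it already separates affine maps of the $2$-torus with the same spectrum (Example \ref{skew}).

\medskip
There are two classical ways to prescribe the measurable dynamics of a minimal system. Ormes \cite{Or} does so within a strong orbit equivalence class, while Furstenberg and Weiss \cite{FW} and Downarowicz and Lacroix \cite{DL} do so among the almost one to one extensions of a given system. Theorem \ref{meas} meets both requirements at once, on a closed face of measures which may be the whole simplex. In Corollary \ref{spectrum} we deduce exactly which ergodic systems have a model with given dimension group and given continuous spectrum.

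\medskip
Section 2 contains the statements and the necessary conditions. Sections 3 and 4 contain the construction, and Section 5 the applications.

\subsection{Topological dynamical systems}
A \emph{system} $(Y,S)$ is a homeomorphism of a compact metric space, and $\M(Y,S)$ is its simplex of invariant probability measures. The group $E(Y,S)$ consists of the real $\theta$ for which $f\circ S=e^{2\pi i\theta}f$ for some continuous $f:Y\to\mathbb S^1$. A factor map between minimal systems is \emph{almost one to one} if some fibre is a single point. Such a map is proximal, so it changes neither the maximal distal factor nor the group of eigenvalues.

On each space of probability measures or of traces we fix a metric $d$ for the weak${}^*$ topology which comes from a norm. The symbol $\|\cdot\|$ denotes total variation for measures and Euclidean length for vectors. We put $m_{y,n}=\frac1n\sum_{j=0}^{n-1}\delta_{S^jy}$.

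\subsection{Ordered Bratteli diagrams}\label{BV}
We describe an ordered Bratteli diagram by finite alphabets $V_0=\{v_0\},V_1,V_2,\dots$ and, for each $w\in V_{n+1}$, the word $\omega_w$ over $V_n$ listing the sources of the edges into $w$. Let $r_w\in\Z^{V_n}$ count the letters of $\omega_w$, and let $h_v$ be the number of paths from $v_0$ to $v$. The paths to $v$ are numbered in order by the \emph{addresses} $(v,j)$, $0\le j<h_v$.

Suppose that $\min_{V_n}h_v\to\infty$, and that at each level all words have the same first letter, have the same last letter and contain every letter. Then the diagram is properly ordered, and its Vershik map is a Cantor minimal system $(X,T)$. Moreover $K^0(X,T)$ is the ordered direct limit of the maps $\Z^{V_n}\to\Z^{V_{n+1}}$, $k\mapsto(k\cdot r_w)_w$, and the basis vector $e_v$ is the class of any level of the tower $v$. See \cite{HPS}.

\subsection{Dimension groups}
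Throughout, $(G,u)$ is a countable non-cyclic simple dimension group with order unit, and $\Delta$ is its Choquet simplex of normalized traces. By \cite{EHS}, the functions $\hat g(\tau)=\tau(g)$, $g\in G$, are uniformly dense in the continuous affine functions on $\Delta$, and $G^+\setminus\{0\}=\{g:\hat g>0\}$. When $K^0(X,T)$ is identified with $G$, we write $\mu_\tau$ for the invariant measure corresponding to $\tau$.

We view $g\in G\otimes\Z^V$ as a vector $(g_v)$, so that $\tau(g)\in\R^V$, and $k\cdot g\in G$ for $k\in\Z^V$. Since $G$ is torsion-free, tensoring with $G$ is exact and preserves finite intersections of subgroups. The real span of $L\subset\Z^V$ is $L_\R$. We will need Lazar's selection theorem in the following form.

\begin{thm}[\cite{La}]\label{lazar}
Let $\Phi$ be a lower semicontinuous map from a Choquet simplex to the non-empty closed convex subsets of $\R^k$. If the graph of $\Phi$ is convex, then $\Phi$ has a continuous affine selection.
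\end{thm}

\section{Spectra and saturated factors}

Let $(Y,S)$ be minimal. Its suspension $\Sigma Y$ is a compact connected metric space. For a countable abelian group $A$ we put $H^i(Y,S;A)=\check H^i(\Sigma Y;A)$, omitting $A$ when $A=\Z$. These groups are countable. The group $H^1(Y,S;A)$ classifies the principal $A$-bundles over $\Sigma Y$, that is, the principal $A$-bundles $\tilde Y\to Y$ equipped with a lift $\tilde S$ of $S$ commuting with $A$. We use the following concrete description.

Let $O\subset Y$ be open and non-empty. A \emph{loop over $O$} is a pair $\ell=(y,n)\in Y\times\N$ with $n\ge1$ and $y,S^ny\in O$. Its length is $|\ell|=n$, and $m_\ell=m_{y,n}$. The concatenation of $(y,n)$ and $(S^ny,n')$ is $(y,n+n')$. Every loop is a concatenation of first return loops, whose lengths are bounded. A \emph{cocycle over $O$} is a locally constant $A$-valued function $c$ on the loops which is additive under concatenation.

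A section $s$ of a bundle over $O$ gives a cocycle by $\tilde S^ns(y)=s(S^ny)+c(y,n)$. Conversely, as the sets $S^nO$ cover $Y$, a cocycle is gluing data for a bundle. So it has a class $[c]$, which does not change when $O$ is shrunk, and every class is represented over a neighbourhood of any given point. If $[c]=0$, then $c(y,n)=b(S^ny)-b(y)$ with $b$ locally constant. Hence
\begin{equation}\label{germ}
\begin{gathered}
\text{if $[c]=0$ and $y_0\in O$, then $c$ vanishes on all loops}\\
\text{over some neighbourhood of $y_0$.}
\end{gathered}
\end{equation}
We write $u_Y$ for the class of $\ell\mapsto|\ell|$. For a Cantor minimal system, $H^1(X,T;A)=K^0(X,T)\otimes A$. A cocycle over a clopen set $B$ then corresponds to the function which vanishes off $B$ and is given on $B$ by the value of the cocycle on the first return loop.

Let $c$ be an integer cocycle. The associated $\R$-bundle has a continuous section, so
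\begin{equation}\label{real}
c(y,n)=\sum_{j=0}^{n-1}f(S^jy)+b(S^ny)-b(y)
\end{equation}
for continuous real functions $f$ on $Y$ and $b$ on $O$. For $\mu\in\M(Y,S)$ we put $\langle\mu,[c]\rangle=\int f\,d\mu$. This is Schwartzman's asymptotic cycle \cite{Sch}. It is natural under factor maps, and for Cantor systems it is the usual pairing with traces.

If $f_\theta$ is an eigenfunction for $\theta\in E(Y,S)$, write $f_\theta=e^{2\pi i\phi}$ on a small open set, and let $\Theta(\theta)$ be the class of the cocycle $n\theta+\phi(y)-\phi(S^ny)$. Then $\langle\mu,\Theta(\theta)\rangle=\theta$, and for Cantor systems $\Theta$ is the embedding of \cite{GHH}. If $(Y,S)$ is a Kronecker system, then $\Sigma Y$ is the compact group dual to $E(Y,S)$, and its cohomology is the exterior algebra of $E(Y,S)$ (see \cite{BKS}). In this case $\Theta$ is an isomorphism onto $H^1(Y,S)$, and $H^2(Y,S)$ is torsion-free.

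\begin{defn}
A \emph{cyclic cover} of $(Y,S)$ is a principal $\Z/p$-bundle $(\tilde Y,\tilde S)$, with $p$ prime, which is minimal. A factor map $\pi:(X,T)\to(Y,S)$ between minimal systems is \emph{saturated} if it does not factor through a cyclic cover of $(Y,S)$.
\end{defn}

For Cantor systems, the first two parts of the next lemma go back to \cite{GW,GH}.

\begin{lem}\label{sat}
Let $\pi:(X,T)\to(Y,S)$ be a factor map between minimal systems.
\begin{enumerate}
\item $\pi^*$ is injective on $H^1(Y,S)$.
\item $\pi$ is saturated if and only if $\pi^*$ is injective on $H^1(Y,S;\Z/p)$ for every prime $p$.
\item $\pi$ is saturated if it is almost one to one, or if it is the map onto the maximal distal or the maximal equicontinuous factor.
\end{enumerate}
\end{lem}

\begin{proof}
The class of a bundle $\tilde Y$ is killed by $\pi^*$ exactly when $\pi$ has a continuous equivariant lift $X\to\tilde Y$. The image $Y_1$ of such a lift is a compact minimal set. Its translates under $A$ are equal or disjoint, and its stabilizer in $A$ is finite. If the stabilizer is trivial, then $Y_1$ is the graph of a continuous equivariant section, and the class is zero. This proves (1). For $A=\Z/p$ the only other possibility is $Y_1=\tilde Y$. As a minimal bundle is non-trivial, (2) follows.

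A singleton fibre cannot map onto $p$ points, so almost one to one maps are saturated. A cyclic cover of a distal system is distal. If $Y$ is a Kronecker system, then $H^2(Y,S)$ is torsion-free, so every class modulo $p$ is the reduction of some $\Theta(\theta)$. The corresponding bundle is $\{(y,\zeta):\zeta^p=f_\theta(y)\}$ with the map $(y,\zeta)\mapsto(Sy,e^{2\pi i\theta/p}\zeta)$, which is equicontinuous. In both cases, maximality excludes an intermediate cyclic cover.
\end{proof}

For an abelian group $A$, let $A[m]=\{a\in A:ma=0\}$.

\begin{defn}
Let $\iota:H^1(Y,S)\to G$ be a homomorphism and $\sigma:\Delta\to\M(Y,S)$ a continuous affine map. The pair $(\iota,\sigma)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\sigma$ maps the set of pure traces onto the set of ergodic measures;
\item[(A2)] $\iota(u_Y)=u$, and $\tau(\iota a)=\langle\sigma\tau,a\rangle$ for all $\tau\in\Delta$ and $a\in H^1(Y,S)$;
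\item[(A3)] $\iota$ is injective and its cokernel $Q$ is torsion-free;
\item[(A4)] $\dim_{\Z/p}H^2(Y,S)[p]\le\dim_{\Z/p}Q/pQ$ for every prime $p$.
\end{itemize}
A factor map $\pi$ from a Cantor minimal system $(X,T)$ onto $(Y,S)$ \emph{realizes} $(\iota,\sigma)$ if, under some order isomorphism $(K^0(X,T),[1_X])\simeq(G,u)$, we have $\pi^*=\iota$ and $\pi_*\mu_\tau=\sigma\tau$ for all $\tau$.
\end{defn}

\begin{thm}\label{main}
Let $(Y,S)$ be an infinite minimal system. For a pair $(\iota,\sigma)$ as above, the following are equivalent.
\begin{enumerate}
\item It is realized by an almost one to one factor map.
\item It is realized by a saturated factor map.
\item It is admissible.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)$]
The first implication is in Lemma \ref{sat}. Assume (2). Conditions (A1) and (A2) hold for every factor map, and $\iota$ is injective by Lemma \ref{sat}. Write $H=H^1(Y,S)$. In the Bockstein sequence
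$$0\longrightarrow H/pH\longrightarrow H^1(Y,S;\Z/p)\longrightarrow H^2(Y,S)[p]\longrightarrow0,$$
the middle term is mapped injectively into $G/pG$ by $\pi^*$. Thus $H/pH\to G/pG$ is injective, which means that $Q$ has no $p$-torsion. Passing to the quotients by $H/pH$, we obtain an embedding of $H^2(Y,S)[p]$ in $Q/pQ$.
\end{proof}

The remaining implication will be proved in a stronger form.

\begin{thm}\label{meas}
Let $(Y,S)$ be an infinite minimal system and $(\iota,\sigma)$ an admissible pair. Let $\rho:(Z,R)\to(Y,S)$ be a factor map, where $Z$ is zero-dimensional but need not be minimal. Let $F$ be a non-empty closed face of $\Delta$, and let $\tau\mapsto\lambda_\tau$ be an affine homeomorphism of $F$ onto a face of $\M(Z,R)$ with $\rho_*\lambda_\tau=\sigma\tau$.

Then there are an almost one to one factor map $\pi:(X,T)\to(Y,S)$ realizing $(\iota,\sigma)$, an invariant Borel set $Z_0\subset Z$, and an equivariant Borel injection $\psi:Z_0\to X$, such that $\pi\psi=\rho$ on $Z_0$ and
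$$\lambda_\tau(Z_0)=1,\qquad\psi_*\lambda_\tau=\mu_\tau\qquad\text{for all }\tau\in F.$$
\end{thm}

\begin{rem}\label{model}
Let $\tau$ be a pure trace, and let $\rho':(Z',\lambda',R')\to(Y,\sigma\tau,S)$ be any ergodic extension on a standard probability space. It has a model of the kind required in Theorem \ref{meas}, with $F=\{\tau\}$. Indeed, let $q$ be a continuous map from the Cantor set $\mathcal C$ onto $Y$, let $s$ be a Borel section of $q$, and let $i:Z'\to\mathcal C$ be a Borel injection. Take the shift on
$$Z=\{(c_k,c'_k)_k\in(\mathcal C\times\mathcal C)^\Z:\ q(c_{k+1})=Sq(c_k)\text{ for all }k\},$$
with $\rho=q(c_0)$, and let $\lambda_\tau$ be the image of $\lambda'$ under $z\mapsto(sS^k\rho'z,\,iR'^kz)_k$. Since we can always take $Z'=Y$, Theorem \ref{meas} contains the implication $(3)\Rightarrow(1)$ of Theorem \ref{main}.
\end{rem}

Conditions (A3) and (A4) enter the construction only through the next lemma.

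\begin{lem}\label{coeff}
If {\rm(A3)} and {\rm(A4)} hold, there are injective homomorphisms
$$\iota_A:H^1(Y,S;A)\longrightarrow G\otimes A,$$
natural in the finitely generated abelian group $A$, with $\iota_\Z=\iota$.
\end{lem}

\begin{proof}
With $H=H^1(Y,S)$, we have exact sequences
\begin{gather*}
0\to H\otimes\Q/\Z\to H^1(Y,S;\Q/\Z)\to\tors H^2(Y,S)\to0,\\
0\to H\otimes\Q/\Z\to G\otimes\Q/\Z\to Q\otimes\Q/\Z\to0,
\end{gather*}
the second by (A3). Both split, as $H\otimes\Q/\Z$ is divisible. The group $Q\otimes\Q/\Z$ is divisible and $(Q\otimes\Q/\Z)[p]\simeq Q/pQ$. By (A4) it contains a copy of $\bigoplus_pH^2(Y,S)[p]$. This embedding extends to $\tors H^2(Y,S)$, and the extension is injective because its kernel has no element of prime order. Hence $\iota\otimes1$ extends to an injection $H^1(Y,S;\Q/\Z)\to G\otimes\Q/\Z$.

For $A=\frac1m\Z/\Z$, the $m$-torsion subgroups of these two groups are $H^1(Y,S;A)$, because $\Sigma Y$ is connected, and $G\otimes A$. Define $\iota_A$ by restriction. Homomorphisms between finite subgroups of $\Q/\Z$ are multiplications by integers, so the $\iota_A$ are natural for them. They are natural for the homomorphisms $\Z\to A$ because they extend $\iota\otimes1$. Both functors are additive, so we may extend to finite direct sums of cyclic groups.
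\end{proof}

\section{Tile systems}

In this section and the next, $(Y,S)$ is infinite and minimal, and $y_0\in Y$ is fixed. Since $y_0$ is not periodic, all loops over a small neighbourhood of $y_0$ are long. The space $Y$ may have no proper clopen subsets, so we replace Kakutani--Rokhlin partitions by overlapping open towers. An orbit segment can then be cut into towers in many ways, and we need to know which multiplicities occur.

Let $V$ be a finite set of \emph{tiles}, each with a height $h_v\ge1$ and an open set $U_v\subset Y$. A \emph{tiling} of $(y,n)$ is a word $v_1\cdots v_k$ such that
$$h_{v_1}+\dots+h_{v_k}=n,\qquad S^{h_{v_1}+\dots+h_{v_{i-1}}}y\in U_{v_i}\quad(1\le i\le k).$$
It gives each of the places $0,\dots,n-1$ an address $(v,j)$, $0\le j<h_v$. Its \emph{count} is the vector in $\Z^V$ recording how often each tile occurs.

\begin{defn}
The set $V$, together with an open neighbourhood $O$ of $y_0$, is a \emph{tile system} if
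\begin{itemize}
\item[(T1)] every loop over $O$ has a tiling, and every tile occurs in some such tiling;
\item[(T2)] $S^jU_v\cap O=\emptyset$ for $v\in V$ and $0<j<h_v$.
\end{itemize}
\end{defn}

Fix a tile system. Loops are over $O$ unless otherwise stated. Let $C(\ell)$ be the set of counts of tilings of $\ell$. By (T2), tilings are cut at every visit to $O$, so
$$C(\ell\ell')=C(\ell)+C(\ell').$$
A tiling of a loop also tiles all nearby loops. By minimality, therefore,
\begin{equation}\label{rec}
\begin{gathered}
\text{given $\ell$, every sufficiently long loop has a subloop}\\
\text{admitting all the tilings of $\ell$.}
\end{gathered}
\end{equation}
Let $L\subset\Z^V$ be the group generated by all the sets $C(\ell)-C(\ell)$. Then $c(\ell)=C(\ell)+L$ defines a cocycle over $O$ with values in $\Z^V/L$.

For $y\in O$ let $\ell_y$ be the first return loop at $y$. Only finitely many sets $C(\ell_y)$ occur, each on a Borel subset of $O$. For $\xi\in\R^V$ and a probability measure $m$ on $Y$, put
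$$\varphi_\xi(y)=\max_{r\in C(\ell_y)}\xi\cdot r\quad(y\in O),\qquad\varphi_\xi=0\text{ off }O,\qquad P(\xi,m)=\int\varphi_\xi\,dm.$$
Then $|\ell|P(\xi,m_\ell)=\max_{r\in C(\ell)}\xi\cdot r$ for every loop $\ell$. For $\mu\in\M(Y,S)$, the function $P(\cdot,\mu)$ is the support function of the polytope
$$\ov\Omega(\mu)=\sum_C\mu\{y\in O:C(\ell_y)=C\}\,\conv C.$$
Let $\Omega(\mu)$ be its relative interior. We add a subscript to $L,c,P,\Omega$ when a second tile system is present.

\begin{lem}\label{poly}
Let $\mu\in\M(Y,S)$.
\begin{enumerate}
\item If $\xi_k\to\xi$, $m_k\to\mu$ and $\|S_*m_k-m_k\|\to0$, then $\liminf P(\xi_k,m_k)\ge P(\xi,\mu)$.
\item The affine hull of $\ov\Omega(\mu)$ is the translate of $L_\R$ given by
$$\mathcal A(\mu)=\{x:\ k\cdot x=\langle\mu,[k\cdot c]\rangle\text{ for all }k\in\Z^V\cap L^\perp\}.$$
Thus $\Omega(\mu)$ consists of the $x\in\mathcal A(\mu)$ with $\xi\cdot x<P(\xi,\mu)$ for all unit vectors $\xi\in L_\R$. All its points have strictly positive entries.
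\item Let $\rho:(Z,R)\to(Y,S)$ be a factor map, and let $\lambda\in\M(Z,R)$ with $\rho_*\lambda=\mu$. If $\{R^jB_v:v\in V,\ 0\le j<h_v\}$ is a Borel partition of $Z$, with $\rho B_v\subset U_v$ and empty sets allowed, then $(\lambda(B_v))_v\in\ov\Omega(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $n_O$ bound the first return times to $O$. Since $|\varphi_\xi-\varphi_{\xi'}|\le n_O\|\xi-\xi'\|$, we may assume $\xi_k=\xi$. Put $f_N=\sum_{j<N}\varphi_\xi\circ S^j$ and $D=4n_O^2\|\xi\|$. The longest loop inside the segment $(y,N)$ omits at most $2n_O$ places, and its tilings persist near $y$. So $f_N(y')\ge f_N(y)-D$ for $y'$ near $y$, and the lower semicontinuous envelope of $f_N$ lies between $f_N-D$ and $f_N$. Therefore
$$\liminf_kP(\xi,m_k)=\liminf_k\frac1N\int f_N\,dm_k\ge P(\xi,\mu)-\frac DN.$$
Let $N\to\infty$.

(2) For $k\in\Z^V\cap L^\perp$, the sum of $\varphi_k$ along a loop $\ell$ is $k\cdot c(\ell)$. Take $f$ as in \eqref{real} for the cocycle $k\cdot c$. The sums of $\varphi_k-f$ are bounded along loops over an open set whose closure lies in $O$, and hence along all orbit segments. So $P(k,\mu)=\langle\mu,[k\cdot c]\rangle$. Applying this to $\pm k$ gives $\ov\Omega(\mu)\subset\mathcal A(\mu)$.

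If $\xi\notin L^\perp$, the non-negative function $\varphi_\xi+\varphi_{-\xi}$ has a positive sum along some loop, and so along all nearby loops. As $\mu$ has full support, $P(\xi,\mu)+P(-\xi,\mu)>0$. Hence the affine hull is all of $\mathcal A(\mu)$. In the same way, (T1) gives $P(e_v,\mu)>0$. So the coordinate $x_v$ is non-negative and not identically zero on $\ov\Omega(\mu)$, and it is positive on $\Omega(\mu)$.

(3) By (T2), $\rho^{-1}O\subset\bigcup_vB_v$. So for $z\in\rho^{-1}O$ the partition induces a tiling of $\ell_{\rho z}$, with count $r(z)\in C(\ell_{\rho z})$. Kac's formula gives $(\lambda(B_v))_v=\int_{\rho^{-1}O}r\,d\lambda$.
\end{proof}

Fix a loop $\ell_-$ starting at $y_0$ with a tiling $\omega_-$ containing every tile, which is possible by \eqref{rec}. Fix also a loop $\ell_+$ ending at $y_0$ with a tiling $\omega_+$. Call a tiling \emph{proper} if it begins with $\omega_-$ and ends with $\omega_+$. The rounding argument in the next proof is the one familiar from the Shapley--Folkman lemma and from Khovanskii's work on sumsets \cite{Kh}.

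\begin{lem}\label{fill}
There are a constant $D$ and a neighbourhood $O_1\subset O$ of $y_0$ with the following property. Let $\ell$ be a loop over $O_1$, let $\omega$ be a tiling of $\ell$ with count $r$, and let $0<\eta\le1$. Suppose that $r'\in r+L$ satisfies
\begin{equation}\label{deep}
\xi\cdot r'\le(1-\eta)\,\xi\cdot r+\eta|\ell|P(\xi,m_\ell)-D
\end{equation}
for all unit vectors $\xi\in L_\R$. Then $r'$ is the count of a proper tiling of $\ell$ whose addresses differ from those of $\omega$ in at most $\eta|\ell|+D$ places.
\end{lem}

\begin{proof}
There is a constant $D_0$ such that, for any finite sum of sets of the form $C(\ell_y)$, each point of its convex hull is within $D_0$ of the sum itself. Indeed, group equal summands. A point of $k\conv C$ is $\sum_{a\in C}t_aa$ with $t_a\ge0$ and $\sum t_a=k$, and the $t_a$ can be rounded up or down to integers with the same sum.

The vectors which lie in $C(\ell)-C(\ell)$ for all sufficiently long $\ell$ form a group, since a long loop splits into two long loops. By \eqref{rec} this group is $L$. Split a long loop $\ell_*$ into one long piece for each $e\in L$ with $\|e\|\le D_0$, and choose in that piece a count which remains a count after adding $e$. The sum $r_*$ of these counts satisfies
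$$r_*+e\in C(\ell_*)\qquad\text{for all }e\in L\text{ with }\|e\|\le D_0.$$
We take $\ell_*$ to start where $\ell_-$ ends. If $O_1$ is small, each loop over $O_1$ has the form
$$\ell=\ell_-'\,\ell_*'\,\ell_1\cdots\ell_k\,\ell_+',$$
where each primed loop admits all tilings of the corresponding fixed loop, and the $\ell_i$ are first return loops.

Let $r_i$ be the count of $\omega$ on $\ell_i$, and call $(C(\ell_i),r_i)$ the type of $i$. There are finitely many possible types, and the type determines $|\ell_i|$. Form a set $I$ by choosing $\lfloor\eta N\rfloor$ indices of each type, where $N$ is the number of indices of that type. Then, for unit vectors $\xi$,
\begin{gather*}
\sum_{i\in I}|\ell_i|\le\eta|\ell|,\qquad\sum_{i\notin I}r_i=(1-\eta)r+\mathrm O(1),\\
\sum_{i\in I}|\ell_i|P(\xi,m_{\ell_i})=\eta|\ell|P(\xi,m_\ell)+\mathrm O(1),
\end{gather*}
with bounds independent of $\ell,\omega,\eta$ and $\xi$. Let $r_\pm$ be the counts of $\omega_\pm$, and put
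$$x=r'-r_--r_*-r_+-\sum_{i\notin I}r_i\ \in\ \sum_{i\in I}r_i+L.$$
If $D$ is large, \eqref{deep} gives $\xi\cdot x\le\sum_{i\in I}|\ell_i|P(\xi,m_{\ell_i})$ for all $\xi\in L_\R$. So $x$ lies in the convex hull of $\sum_{i\in I}C(\ell_i)$. Hence $x=x'+e$ with $x'\in\sum_{i\in I}C(\ell_i)$, $e\in L$ and $\|e\|\le D_0$. Keep $\omega$ on the $\ell_i$ with $i\notin I$, and tile the other $\ell_i$ with total count $x'$. Use $\omega_\pm$ on $\ell'_\pm$, and a tiling with count $r_*+e$ on $\ell'_*$. For large $D$ this tiling is as required.
\end{proof}

The last lemma of this section is where the condition on pure traces is used.

\begin{lem}\label{lift}
Let $(Z,R)$ be a system, $F$ a closed face of $\Delta$, and $\tau\mapsto\lambda_\tau$ a continuous affine map $F\to\M(Z,R)$ taking pure traces to ergodic measures. For every $\gamma>0$ there is $\delta>0$ with the following property. Let $\tau\in F$, let $(p_i)$ be a finite probability vector, and let $m_i$ be probability measures on $Z$ with
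$$\|R_*m_i-m_i\|<\delta,\qquad d\Big(\sum p_im_i,\lambda_\tau\Big)<\delta.$$
Then there are $\tau_i\in F$ with $\sum p_i\,d(m_i,\lambda_{\tau_i})<\gamma$ and $d(\sum p_i\tau_i,\tau)<\gamma$.
\end{lem}

\begin{proof}
We first lift exact decompositions. Let $\lambda_\tau=\sum q_j\mu_j$ be a finite convex combination of invariant measures, with $q_j>0$. Let $\beta$ be the measure on the pure traces of $F$ with barycentre $\tau$. Its image $\lambda_*\beta$ is the ergodic decomposition of $\lambda_\tau$. So the ergodic decomposition of $\mu_j$ has a density $f_j$ with respect to $\lambda_*\beta$, and $\sum q_jf_j=1$. The barycentres $\tau'_j$ of the measures $(f_j\circ\lambda)\beta$ satisfy $\lambda_{\tau'_j}=\mu_j$ and $\sum q_j\tau'_j=\tau$.

Now suppose that the lemma fails for some $\gamma$ along a sequence $\delta\to0$. After passing to a subsequence, the traces converge to some $\tau$, and the measures $\sum p_i\delta_{m_i}$ converge to a measure $\Pi$ carried by $\M(Z,R)$ with barycentre $\lambda_\tau$. Partition the space of probability measures on $Z$ into finitely many Borel sets $A_j$ of diameter less than $\gamma/2$ with $\Pi$-null boundaries. When $q_j=\Pi(A_j)>0$, let $\mu_j$ be the barycentre of $q_j^{-1}\Pi|_{A_j}$, and take $\tau'_j$ as above. Otherwise put $\tau'_j=\tau$. Set $\tau_i=\tau'_j$ when $m_i\in A_j$. Along the subsequence, $\sum p_i\tau_i\to\tau$ and $\limsup\sum p_i\,d(m_i,\lambda_{\tau_i})\le\gamma/2$, a contradiction.
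\end{proof}

\section{Almost one to one Bratteli--Vershik extensions}

We now prove Theorem \ref{meas}. Fix its data, and fix maps $\iota_A$ as in Lemma \ref{coeff}. Each level of the Bratteli diagram will be a tile system with the following additional structure.

\begin{defn}
A \emph{weight} on a tile system $V$ is an element $g\in G\otimes\Z^V$ such that
\begin{itemize}
\item[(W1)] the image of $g$ in $G\otimes(\Z^V/L)$ is $\iota_{\Z^V/L}[c]$;
\item[(W2)] $\tau(g)\in\Omega(\sigma\tau)$ for every $\tau\in\Delta$.
\end{itemize}
A \emph{coding} is a clopen partition $\{R^jB_v:v\in V,\ 0\le j<h_v\}$ of $Z$ with $\rho B_v\subset U_v$, empty sets being allowed. The points of $R^jB_v$ have address $(v,j)$. Put $x(\tau)=(\lambda_\tau(B_v))_v$. For $0<\eta\le1$, the coding is \emph{$\eta$-accurate} if
\begin{equation}\label{acc}
\tau(g)\in(1-\eta)x(\tau)+\eta\,\Omega(\sigma\tau)\qquad\text{for all }\tau\in F.
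\end{equation}
\end{defn}

By naturality, (W1) gives
\begin{equation}\label{kg}
k\cdot g=\iota[k\cdot c]\qquad(k\in\Z^V\cap L^\perp).
\end{equation}
So (W1) and (A2) already imply $\tau(g)\in\mathcal A(\sigma\tau)$. By (W2) and Lemma \ref{poly}(2), each $g_v$ lies in $G^+\setminus\{0\}$. By Lemma \ref{poly}(3), $x(\tau)\in\ov\Omega(\sigma\tau)$.

The next proposition is the inductive step. Its part (c) plays the role of Shen's criterion in \cite{EHS}.

\begin{prop}\label{step}
Let $V$ be a tile system with a weight $g$ and an $\eta$-accurate coding. Let $a\in G^+\setminus\{0\}$, let $0<\eta'<1$, and let $\chi$ be an integer cocycle over a neighbourhood of $y_0$. Then there are a tile system $W$ with a weight $g'$ and an $\eta'$-accurate coding $(B'_w)$, and words $\omega_w$ over $V$ with counts $r_w$, such that the following hold.
\begin{itemize}
\item[(a)] The word $\omega_w$ tiles $(y,h_w)$ for all $y\in U_w$. All the $\omega_w$ have the same first letter, have the same last letter and contain every letter.
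\item[(b)] We have $h_w\ge1/\eta'$. The sets $S^jU_w$ and $R^jB'_w$, $0\le j<h_w$, have diameter at most $\eta'$. The cocycle $\chi$ is defined and constant on each $\ov{U_w}\times\{h_w\}$.
\item[(c)] We have $g=\sum_wg'_w\otimes r_w$. If $k\in\Z^V$ and $k\cdot g=0$, then $k\cdot r_w=0$ for all $w$. The element $a$ is a non-negative integer combination of the $g'_w$.
\item[(d)] For each $\tau\in F$, outside a set of $\lambda_\tau$-measure at most $2\eta$, a point with $W$-address $(w,j)$ has the $V$-address which $\omega_w$ gives to the place $j$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Lambda\subset\Z^V$ be the annihilator of the direct summand $\{k\in\Z^V:k\cdot g=0\}$. Then $g\in G\otimes\Lambda$. Put
$$b=(g,a)\in G\otimes(\Lambda\oplus\Z),\qquad\Gamma=(L\cap\Lambda)\oplus\Z.$$
A \emph{label} of a loop $\ell$ is a pair $(\omega,s)$, where $\omega$ is a proper tiling of $\ell$ whose count $r$ lies in $\Lambda$, and $s$ is an integer with $0\le s\le(1+\max\hat a)|\ell|$. The \emph{count} of the label is $t=(r,s)$. A loop has finitely many labels, and the vectors $t/|\ell|$ are uniformly bounded. The new tiles will be labelled loops.

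\medskip
\noindent\textbf{Step 1: the congruence condition.}
By (W1) and naturality, $\iota_{\Z^V/(L+\Lambda)}$ kills the class of $c$ modulo $L+\Lambda$. This map is injective, so the class is zero. By \eqref{germ}, we may shrink the neighbourhood $O_1$ of Lemma \ref{fill} so that the coset $c(\ell)$ meets $\Lambda$ for every loop $\ell$ over $O_1$. We also take $O_1$ small enough that $\chi$ is defined over it. For such $\ell$, the set
$$\Gamma(\ell)=(c(\ell)\cap\Lambda)\times\Z$$
is a coset of $\Gamma$. For $\tau\in\Delta$, let $t(\ell,\tau)$ be a point of $\Gamma(\ell)$ nearest to $|\ell|\tau(b)$. We claim that
\begin{equation}\label{near}
\big\|t(\ell,\tau)/|\ell|-\tau(b)\big\|\to0\qquad\text{as}\qquad|\ell|^{-1}+d(m_\ell,\sigma\tau)\to0.
\end{equation}
Take $r\in c(\ell)\cap\Lambda$ and put $e=r/|\ell|-\tau(g)\in\Lambda_\R$. For $k\in\Z^V\cap L^\perp$ we have $k\cdot e=P(k,m_\ell)-P(k,\sigma\tau)$. This tends to $0$, by compactness and Lemma \ref{poly}(1) applied to $\pm k$. So the distance from $e$ to $L_\R$ tends to $0$. On $\Lambda_\R$, the distances to $L_\R$ and to $L_\R\cap\Lambda_\R=(L\cap\Lambda)_\R$ are seminorms with the same kernel, hence equivalent. Every point of $(L\cap\Lambda)_\R$ is within a bounded distance of $L\cap\Lambda$, and \eqref{near} follows.

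\medskip
\noindent\textbf{Step 2: existence of labels.}
There is $\epsilon>0$ with the following property. Let $\ell$ be a loop over $O_1$ of length $n>1/\epsilon$, let $\tau\in\Delta$, and let $t\in\Gamma(\ell)$ satisfy $\|t/n-\tau(b)\|<\epsilon$.
\begin{itemize}
\item[(i)] If $d(m_\ell,\sigma\tau)<\epsilon$, then $t$ is the count of a label of $\ell$.
\item[(ii)] If $\tau\in F$, $\ell=(\rho z,n)$ and $d(m_{z,n},\lambda_\tau)<\epsilon$, then $t$ is the count of a label of $\ell$ whose tiling differs from the addresses of $z,\dots,R^{n-1}z$ in at most $\eta n+D$ places.
\end{itemize}
Suppose that (ii) fails along a sequence $\epsilon\to0$. Write $t=(r',s)$. Since $\min\hat a>0$, the integer $s$ is eventually in the allowed range. By (T2), the addresses of $z,\dots,R^{n-1}z$ form a tiling of $\ell$, with count $r=n(m_{z,n}(B_v))_v$. By Lemma \ref{fill}, some unit vector $\xi\in L_\R$ violates \eqref{deep}. Pass to a subsequence along which $\xi$ and $\tau$ converge, and divide by $n$. As the $B_v$ are clopen, Lemma \ref{poly}(1) gives in the limit
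$$\xi\cdot\tau(g)\ge(1-\eta)\,\xi\cdot x(\tau)+\eta P(\xi,\sigma\tau).$$
This contradicts \eqref{acc}. The proof of (i) is the same, with $1$ in place of $\eta$, an arbitrary initial tiling, and (W2) in place of \eqref{acc}.

By (A1), $\sigma$ is onto. So if $\ell$ is long, then $m_\ell$ is close to $\sigma\tau$ for some $\tau$. Apply (i) to $t(\ell,\tau)$ and to its translates by the elements of a fixed basis of $\Gamma$. We find that
\begin{equation}\label{gen}
\begin{gathered}
\text{every sufficiently long loop over $O_1$ has labels,}\\
\text{and the differences of their counts generate $\Gamma$.}
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step 3: the new tiles.}
The construction depends on a large integer $N$. We write $o(1)$ for quantities tending to $0$ as $N\to\infty$, uniformly in the traces and unit vectors involved. Choose open neighbourhoods $O',O_2$ of $y_0$ with $\ov{O'}\subset O_2$ and $\ov{O_2}\subset O_1$, such that all return times of $\ov{O_2}$ to itself exceed $N$.

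Call $\ell=(y,n)$ \emph{basic} if $y,S^ny\in\ov{O_2}$ and $S^jy\notin\ov{O'}$ for $0<j<n$. For each basic loop choose an open neighbourhood $U_\ell$ of $y$ so small that
\begin{itemize}
\item $S^jU_\ell$ has diameter at most $1/N$ for $0\le j<n$, and misses $O'$ for $0<j<n$;
\item every tiling of $\ell$ tiles $(y',n)$ for all $y'\in U_\ell$;
\item $\chi$ is defined and constant on $\ov{U_\ell}\times\{n\}$.
\end{itemize}
A basic loop $\ell$ with a label defines a tile $w$, with $h_w=|\ell|$ and $U_w=U_\ell$. We write $(\omega_w,s_w)$ for its label and $t_w=(r_w,s_w)$ for the count. The set $W$ is the disjoint union of two finite families of such tiles.

For the first family, let $\mathcal L$ be the set of first return loops to $O_2$. Its closure in $Y\times\N$ is compact and consists of basic loops. Cover it by finitely many sets $U_{\ell_i}\times\{n_i\}$, where $\ell_i\in\ov{\mathcal L}$ and $n_i=|\ell_i|$. Each of these sets meets $\mathcal L$. Take one tile $w$ for each $i$ and each label of $\ell_i$, and put $B'_w=\emptyset$.

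For the second family, choose a clopen set $B$ with $\rho^{-1}\ov{O'}\subset B\subset\rho^{-1}O_2$. Every orbit meets $B$ with bounded gaps. If $z\in B$ has first return time $n$, then $\ell=(\rho z,n)$ is basic. Let $\tau_z\in F$ minimize $d(m_{z,n},\lambda_\tau)$. Call $z$ \emph{good} if (ii) applies to $z$, $\tau_z$ and $t(\ell,\tau_z)$. In that case give $\ell$ the label provided by (ii), and otherwise give it any label. Choose a clopen neighbourhood of $z$ in $B\cap\rho^{-1}U_\ell$ on which the return time is $n$, and whose images under $R^j$, $0\le j<n$, have diameter at most $1/N$ and constant $V$-address. Take a finite subcover of $B$, with centres $z_w$, and shrink it to a clopen partition $(B'_w)$. The labelled loops of the points $z_w$ form the second family.

We check that $W$, with the open set $O'$, is a tile system. Condition (T2) holds by construction. The first family tiles every loop over $O_2$. Each tile of $W$ is by itself a tiling of some loop over $O_2$, and such a loop can be prolonged on both sides to a loop over $O'$. This gives (T1).

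The sets $B'_w$ define a coding, and we put $x'(\tau)=(\lambda_\tau(B'_w))_w$. For large $N$, properties (a) and (b) hold.

\medskip
\noindent\textbf{Step 4: an algebraic solution.}
Define $M:\Z^W\to\Lambda\oplus\Z$ by $Me_w=t_w$, and let $M_0$ be its first component. Substituting $\omega_w$ for $w$ turns a $W$-tiling into a $V$-tiling. Hence $M(L_W)\subset\Gamma$, and $M_0$ induces a map $\Z^W/L_W\to\Z^V/L$ carrying $[c_W]$ to $[c]$.

Conversely, prolong a loop in $\mathcal L\cap(U_{\ell_1}\times\{n_1\})$ to a loop over $O'$. The original piece can be tiled by the tile of any label of $\ell_1$, while the rest of the tiling is kept fixed. By \eqref{gen}, it follows that $M(L_W)=\Gamma$.

Choose any $g^0\in G\otimes\Z^W$ satisfying (W1) for $W$. By naturality, $M_0g^0-g\in G\otimes L$. This element also lies in $G\otimes\Lambda$. So $Mg^0-b\in G\otimes\Gamma=M(G\otimes L_W)$. After correcting $g^0$ by an element of $G\otimes L_W$, we may assume that $Mg^0=b$. Note that
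\begin{equation}\label{hull}
\mathcal A_W(\sigma\tau)=\tau(g^0)+(L_W)_\R,\qquad M\mathcal A_W(\sigma\tau)=\tau(b)+\Gamma_\R.
\end{equation}

\medskip
\noindent\textbf{Step 5: room around $\tau(b)$.}
We show that for large $N$ and all $\tau\in\Delta$,
\begin{equation}\label{ball}
M\Omega_W(\sigma\tau)\supset\{\tau(b)+e:\ e\in\Gamma_\R,\ \|e\|<\epsilon/3\}.
\end{equation}
Partition $O_2$ into Borel sets $A_i\subset U_{\ell_i}$ on which the first return time to $O_2$ is $n_i$. Put $\mu=\sigma\tau$ and $p_i=n_i\mu(A_i)$. Then $\sum p_i=1$, and $d(\sum p_im_{\ell_i},\mu)=o(1)$ because the sets $S^jU_{\ell_i}$ are small. Also $\|S_*m_{\ell_i}-m_{\ell_i}\|\le2/N$. By (A1), Lemma \ref{lift} applies to $\sigma$. It gives $\tau_i\in\Delta$ with
$$\sum p_i\,d(m_{\ell_i},\sigma\tau_i)=o(1),\qquad\sum p_i\tau_i(b)=\tau(b)+o(1).$$
By Markov's inequality, $d(m_{\ell_i},\sigma\tau_i)=o(1)$ outside a set of indices of total mass $o(1)$.

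Let $\xi\in\Gamma_\R$ be a unit vector. For each non-exceptional $i$, add to $t(\ell_i,\tau_i)$ a point of $\Gamma$ nearest to $n_i\epsilon\xi/2$. By \eqref{near} and (i), the result is the count of a label of $\ell_i$. The corresponding tile $w_i$ satisfies
$$t_{w_i}/n_i=\tau_i(b)+\tfrac\epsilon2\xi+o(1).$$
For the exceptional $i$, let $w_i$ be the tile of any label of $\ell_i$. By Lemma \ref{poly}(3), applied to the identity map of $Y$, the vector $\sum\mu(A_i)e_{w_i}$ lies in $\ov\Omega_W(\mu)$. Its image under $M$ is
$$\sum p_it_{w_i}/n_i=\tau(b)+\tfrac\epsilon2\xi+o(1).$$
So for large $N$, the support function of the compact convex set $M\ov\Omega_W(\mu)-\tau(b)\subset\Gamma_\R$ is at least $\epsilon/3$ on the unit sphere of $\Gamma_\R$. This set therefore contains the ball of radius $\epsilon/3$. A linear map takes the relative interior of a convex set onto the relative interior of its image, and \eqref{ball} follows.

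\medskip
\noindent\textbf{Step 6: the new coding.}
Let $\tau\in F$. For $w$ in the second family, put $p_w=h_w\lambda_\tau(B'_w)$, $m_w=m_{z_w,h_w}$ and $\tau_w=\tau_{z_w}$. As before, $d(\sum p_wm_w,\lambda_\tau)=o(1)$. By Lemma \ref{lift} and the minimizing choice of $\tau_w$,
$$\sum p_w\,d(m_w,\lambda_{\tau_w})=o(1).$$
Hence $d(\sum p_w\lambda_{\tau_w},\lambda_\tau)=o(1)$. Since $\lambda$ is an affine homeomorphism of compact sets, $\sum p_w\tau_w(b)=\tau(b)+o(1)$.

By Markov's inequality, the uniform continuity of $\rho_*$ and \eqref{near}, outside a set of indices of total mass $o(1)$ the point $z_w$ is good and $t_w/h_w=\tau_w(b)+o(1)$. Therefore
\begin{equation}\label{freq}
Mx'(\tau)=\sum p_wt_w/h_w=\tau(b)+o(1).
\end{equation}
By (ii), the exceptional set in (d) has measure at most $\eta+D/N+o(1)$. We now fix $N$ so large that (d) and all the previous conclusions hold, and that the error in \eqref{freq} has norm less than $\eta'\epsilon/3$.

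\medskip
\noindent\textbf{Step 7: the new weight.}
Let $L'=L_W\cap\ker M$. For $\tau\in\Delta$, let $\Phi(\tau)$ be the set of $e\in L'_\R$ such that
\begin{align*}
\tau(g^0)+e&\in\Omega_W(\sigma\tau)&&\text{if }\tau\notin F,\\
\tau(g^0)+e&\in(1-\eta')x'(\tau)+\eta'\,\Omega_W(\sigma\tau)&&\text{if }\tau\in F.
\end{align*}
The second condition implies the first, because $x'(\tau)\in\ov\Omega_W(\sigma\tau)$.

By \eqref{hull}, $\Phi(\tau)$ is non-empty as soon as the set on the right contains a point mapped to $\tau(b)$ by $M$. For $\tau\notin F$ this follows from \eqref{ball}. For $\tau\in F$ it follows by applying \eqref{ball} to the point
$$\tau(b)-\frac{1-\eta'}{\eta'}\big(Mx'(\tau)-\tau(b)\big).$$
The graph of $\Phi$ is open in $\Delta\times L'_\R$, by parts (1) and (2) of Lemma \ref{poly}, the continuity of $x'$, and the fact that $F$ is closed. It is convex, because $P_W(\xi,\cdot)$ and $x'$ are affine and $F$ is a face.

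For $\kappa>0$, let $\Phi_\kappa(\tau)$ be the set of points of $L'_\R$ whose closed $\kappa$-ball lies in $\Phi(\tau)$. The graph of $\Phi_\kappa$ is again open and convex. By compactness of $\Delta$, we can fix $\kappa$ so that every $\Phi_\kappa(\tau)$ is non-empty. Theorem \ref{lazar} gives a continuous affine map $f$ with $f(\tau)\in\ov{\Phi_\kappa(\tau)}$. Then $\Phi(\tau)$ contains the open $\kappa$-ball about $f(\tau)$. Approximating the coordinates of $f$ in a basis of $L'$ by elements of $G$, we find $g^1\in G\otimes L'$ with $\tau(g^1)\in\Phi(\tau)$ for all $\tau$.

Put $g'=g^0+g^1$. This is a weight on $W$, and the new coding is $\eta'$-accurate for it. The equation $Mg'=b$ says that $g=\sum g'_w\otimes r_w$ and $a=\sum s_wg'_w$. As each $r_w$ lies in $\Lambda$, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{meas}]
Let $V_0$ consist of one tile of height $1$, with $U=O=Y$. Then $L=0$, $[c]=u_Y$ and $\Omega(\mu)=\{1\}$. So $u$ is a weight, and the trivial coding is $1$-accurate. Enumerate $G^+\setminus\{0\}$ as $a_1,a_2,\dots$, and choose cocycles $\chi_1,\chi_2,\dots$ over neighbourhoods of $y_0$ representing all classes in $H^1(Y,S)$. Apply Proposition \ref{step} repeatedly, using $a_n$, $\chi_n$ and $\eta'=2^{-n}$ at the $n$th step. We obtain tile systems $V_n$ with weights $g^{(n)}$ and $2^{-n}$-accurate codings. By (a) and (b), the words $\omega_w$ define a diagram as in Section \ref{BV}, whose heights are those of the tiles. Let $(X,T)$ be its Bratteli--Vershik system.

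\medskip
\emph{The dimension group.} By (c), the positive maps $k\mapsto k\cdot g^{(n)}$ on $\Z^{V_n}$ induce a positive unital homomorphism $K^0(X,T)\to G$. It is injective, since the kernel at each level is killed at the next. Each $a_n$ is the image of a positive element. So it is an order isomorphism, and we use it to identify the two groups. The measure $\mu_\tau$ gives mass $\tau(g^{(n)}_v)$ to each level of the tower $v\in V_n$.

\medskip
\emph{The factor map.} Let $(v_n,j_n)$ be the addresses of $x\in X$. By (a) and (b), the compact sets $S^{j_n}\ov{U_{v_n}}$ decrease to a point, which we call $\pi(x)$. The map $\pi$ is continuous. The relation $\pi T=S\pi$ is clear away from the maximal path, and holds there by continuity. By minimality $\pi$ is onto. If $\pi(x)=y_0$, then (T2) forces $j_n=0$ for all $n$, so $x$ is the minimal path. Thus $\pi$ is almost one to one.

\medskip
\emph{The map on cohomology.} For $v\in V_n$, let $k_v$ be the value of $\chi_n$ on $\ov{U_v}\times\{h_v\}$. If a loop over a small neighbourhood of $y_0$ has a $V_n$-tiling with count $r$, then $\chi_n$ takes the value $k\cdot r$ on it. More generally, $\chi_n(y,m)=k\cdot r$ whenever $(y,m)$ has a tiling with count $r$. So $k\in L_{V_n}^\perp$, and \eqref{kg} gives $\iota[\chi_n]=k\cdot g^{(n)}$. On the other hand, the pull-back of $\chi_n$ to the base of the $n$th partition of $X$ takes the value $k_v$ on the first return loops through the tower $v$. Hence $\pi^*[\chi_n]=k\cdot g^{(n)}$ as well, and $\pi^*=\iota$.

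\medskip
\emph{The map on measures.} Let $f\in C(Y,\R)$, and let $\delta_n$ be its largest oscillation on a set of diameter at most $2^{-n}$. For $v\in V_n$ choose $y_v\in U_v$ and put $\xi_v=\sum_{j<h_v}f(S^jy_v)$. Then
$$\Big|\xi\cdot\tau(g^{(n)})-\int f\circ\pi\,d\mu_\tau\Big|\le\delta_n.$$
If $r$ is the count of a $V_n$-tiling of a loop $\ell$, then $\xi\cdot r$ is within $\delta_n|\ell|$ of the sum of $f$ along $\ell$. Integrating over first return loops, we get $|\xi\cdot x-\int f\,d\mu|\le\delta_n$ for all $x\in\ov\Omega_{V_n}(\mu)$. By (W2) this applies to $x=\tau(g^{(n)})$ and $\mu=\sigma\tau$. Letting $n\to\infty$ gives $\pi_*\mu_\tau=\sigma\tau$.

\medskip
\emph{The embedding.} The $n$th coding assigns to $z\in Z$ an address, that is, a path $\psi_n(z)$ of length $n$ in the diagram. Let $Z_1$ be the Borel set of $z$ such that, for all large $n$, the path $\psi_{n+1}(z)$ extends $\psi_n(z)$ and $\psi_n(z)$ is not the top of its tower. By (b), (d) and the Borel--Cantelli lemma, $\lambda_\tau(Z_1)=1$ for all $\tau\in F$. Put $Z_0=\bigcap_{k\in\Z}R^kZ_1$. For $z\in Z_0$, let $\psi(z)$ be the infinite path extending $\psi_n(z)$ for all large $n$.

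The map $\psi$ is Borel and equivariant. It is injective because the atoms of the $n$th coding have diameter at most $2^{-n}$. If $\psi_n(z)=(v,j)$ with $n$ large, then both $\rho z$ and $\pi\psi z$ lie in $S^j\ov{U_v}$. So $\pi\psi=\rho$.

Finally, by \eqref{acc} we have $(1-2^{-n})\lambda_\tau(B_v)\le\tau(g_v^{(n)})$ for $v\in V_n$. So for every cylinder $U\subset X$ and all large $n$,
$$(1-2^{-n})\,\lambda_\tau\{z:\text{the cylinder of $\psi_n(z)$ lies in }U\}\le\mu_\tau(U).$$
In the limit, $\psi_*\lambda_\tau(U)\le\mu_\tau(U)$. Both are probability measures, so they are equal.
\end{proof}

By Remark \ref{model}, this also completes the proof of Theorem \ref{main}.

\section{Spectra and factors in a strong orbit equivalence class}

We first return to eigenvalues. The next result shows that the restrictions found in \cite{GHH} are the only ones, even when the measurable dynamics is prescribed.

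\begin{cor}\label{spectrum}
Let $E$ be a group with $\Z\subset E\subset\R$, let $\tau$ be a pure trace of $(G,u)$, and let $\mathbf Z$ be an ergodic automorphism of a non-atomic standard probability space. There is a Cantor minimal system with
$$(K^0(X,T),[1_X])\simeq(G,u),\qquad E(X,T)=E,\qquad(X,\mu_\tau,T)\simeq\mathbf Z$$
if and only if the following two conditions hold.
\begin{enumerate}
\item For each $\theta\in E$, the number $e^{2\pi i\theta}$ is an eigenvalue of $\mathbf Z$.
\item There is a homomorphism $\iota:E\to G$ with torsion-free cokernel such that $\iota(1)=u$ and $\widehat{\iota(\theta)}$ is the constant $\theta$ for all $\theta\in E$.
\end{enumerate}
If $E/\Z$ is infinite, the system can be chosen almost automorphic, with $\Theta=\iota$.
\end{cor}

\begin{proof}
Condition (1) is clearly necessary, and (2) is necessary by \cite[Corollary 2.6, Theorem 2.10]{GHH}. Assume both. Then $\iota$ is injective, so $E$ is countable.

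Suppose that $E/\Z$ is infinite, and let $(Y,S)$ be the Kronecker system with $E(Y,S)=E$. It is uniquely ergodic, $H^1(Y,S)=E$, and $H^2(Y,S)$ is torsion-free. So $\iota$ and the constant map $\sigma$ form an admissible pair. By (1), $Y$ with its Haar measure is a factor of $\mathbf Z$. Now apply Remark \ref{model} and Theorem \ref{meas}.

Suppose that $E=\frac1q\Z$. Here we combine known arguments. By (2), $u$ is $q$ times an indivisible element, so $E(X,T)\cap\Q=E$ throughout $\SOE(G,u)$ \cite[Proposition 2.8]{GHH}. Ormes' theorem \cite[Theorem 6.1]{Or} states that a Cantor minimal system with an ergodic measure can be changed by a strong orbit equivalence so that this measure becomes isomorphic to $\mathbf Z$, provided its rational continuous eigenvalues are eigenvalues of $\mathbf Z$. This gives a system with the first and third properties. We remove its other continuous eigenvalues by reordering edges, as in \cite[Theorem 4.4]{GHH} and \cite{DFM}.

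Take a properly ordered diagram for this system. From some level on, the heights have greatest common divisor $q$. Telescope so that, for each large $n$, the words $\omega_w$ with $w\in V_{n+1}$ have a common prefix which contains each letter of $V_n$ as often as we wish and occupies at most $2^{-n}$ of each tower. Rearrange this prefix, keeping its first letter, so that it contains two blocks of heights $m_n$ and $m_n+q$ for some $m_n\geq1$. The new order is proper, and the dimension group is unchanged. The bases of the towers shrink to a point, so any continuous eigenvalue $\zeta$ of the new system satisfies $\zeta^{m_n}\to1$ and $\zeta^{m_n+q}\to1$. Thus $\zeta^q=1$. By the Borel--Cantelli lemma, the addresses of almost every point of either system are, from some level on, those of a point of the other. This correspondence is an isomorphism for $\mu_\tau$.
\end{proof}

\begin{cor}\label{distal}
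An infinite minimal distal system $(Y,S)$ is the maximal distal factor of some system in $\SOE(G,u)$ if and only if there is an admissible pair for $(Y,S)$ and $(G,u)$.
\end{cor}

\begin{proof}
The map onto the maximal distal factor is saturated, by Lemma \ref{sat}. An almost one to one minimal extension of $(Y,S)$ has $(Y,S)$ as its maximal distal factor. Apply Theorem \ref{main}.
\end{proof}

\begin{eg}\label{skew}
Let $\alpha$ be irrational, and let $m_2,\dots,m_k$ be non-zero integers. The map
$$S(y_1,\dots,y_k)=(y_1+\alpha,\ y_2+m_2y_1,\ \dots,\ y_k+m_ky_{k-1})$$
of the torus $Y=\R^k/\Z^k$ is minimal, distal and uniquely ergodic \cite{Fu}. On $H^1(Y)=\Z^k$, the map $S^*-1$ has kernel $\Z y_1$ and cokernel $\Z\oplus\bigoplus_j\Z/m_j$. As $H^2(Y)$ is free, the Wang sequence of the suspension gives
$$H^1(Y,S)=\Theta(\Z+\Z\alpha),\qquad\tors H^2(Y,S)\simeq\bigoplus_{j=2}^k\Z/m_j.$$
So $(Y,S)$ is the maximal distal factor of a system in $\SOE(G,u)$ if and only if there is $g\in G$, with $\hat g$ the constant $\alpha$, such that $Q=G/(\Z u+\Z g)$ is torsion-free and
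$$\dim_{\Z/p}Q/pQ\ \ge\ \#\{j:\ p\text{ divides }m_j\}\qquad\text{for every prime }p.$$
For the class of a Sturmian system, $G=\Z+\Z\alpha$ and $Q=0$. Thus $(y_1,y_2)\mapsto(y_1+\alpha,y_2+my_1)$ is a maximal distal factor in this class exactly when $m=\pm1$, although its eigenvalues do not depend on $m$. In particular, (A4) does not follow from (A1)--(A3).
\end{eg}

Finally, arbitrary factors reduce to saturated ones. A \emph{cyclic tower} over $(Y,S)$ is the inverse limit of a sequence $Y=Y_0\leftarrow Y_1\leftarrow\cdots$ in which each map is either the identity or a cyclic cover. It is a minimal system.

\begin{cor}
An infinite minimal system $(Y,S)$ is a factor of some system in $\SOE(G,u)$ if and only if there is an admissible pair for $(G,u)$ and some cyclic tower over $(Y,S)$.
\end{cor}

\begin{proof}
The condition is sufficient by Theorem \ref{main}. Conversely, let $(X,T)\in\SOE(G,u)$ factor onto $(Y,S)$. We construct the $Y_n$ inductively as factors of $X$. For each $k$ and each prime $p$, only countably many classes in $H^1(Y_k,S;\Z/p)$ vanish on $X$. By a diagonal enumeration we can treat every such class at some stage $n\ge k$. If its pull-back to $Y_n$ is zero, put $Y_{n+1}=Y_n$. Otherwise, by the proof of Lemma \ref{sat}, this pull-back defines a cyclic cover $Y_{n+1}$ through which $X\to Y_n$ factors, and the class vanishes on $Y_{n+1}$. \v Cech cohomology takes inverse limits of compact spaces to direct limits. So $X\to\varprojlim Y_n$ is saturated by Lemma \ref{sat}(2), and Theorem \ref{main} applies.
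\end{proof}

\end{document}
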